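\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath}

\begin{document}
\title{Shortest cyclic evolutions and the geometric phase of entangled qudits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}

We determine how long a local cyclic evolution of two qudits must be in order to belong to a given homotopy class and generate a given geometric phase. When one qudit is operated, or when the energy uncertainties of both are added, the problem is solved exactly for every Schmidt spectrum, class and phase. The optimum combines a Cartan evolution along a weight with at most one monopole-like contribution. For the Fubini-Study length of arbitrary local evolutions, the shortest noncontractible loop has length $2\pi\sqrt{\lambda_d(1-\lambda_d)}$, where $\lambda_d$ is the smallest Schmidt weight. In higher classes, operating both qudits can beat every Cartan evolution, but never by more than one quarter of the length. The invariant subspaces of all ranks are also classified up to homotopy.

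\end{abstract}

\section{Introduction}

Entanglement changes the way a quantum system responds to cyclic operations on its parts. For maximally entangled qubits, the geometric phase can only be $0$ or $\pi$, as the locally accessible states form a doubly connected space \cite{MM}. This effect was observed with laser modes \cite{Souza}, and it has counterparts for several qubits \cite{Joh}. For qudits, Oxman and Khoury obtained the fractional values $2\pi z/d$ \cite{OK11,KO}, which were later measured with photon pairs \cite{Matoso}.

In ref. \cite{OK}, these authors showed that the fundamental group $Z(d)$ persists for all states of Schmidt rank $d$. They generated its classes by Cartan evolutions along the weights of $SU(d)$, and wrote the remaining part of the geometric phase as a sum of monopole-like terms. The topology for general values of the invariants was left open. Their analysis identifies the possible loops, but it does not tell how much evolution is needed to produce one of them. This is relevant both to operate a phase gate and to know how large a disturbance must be to generate a nontrivial class.

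A natural measure is the Fubini-Study length $L$, which is the time integral of the energy uncertainty \cite{AA}. Minimizing it for a given holonomy is Montgomery's isoholonomic problem \cite{Mont}. For pure states and unrestricted evolutions, the sharp answer is
\begin{equation}
L\geq \sqrt{\phi_g(2\pi-\phi_g)}\;,\qquad 0\leq\phi_g<2\pi\;,
\label{iso}
\end{equation}
see H\"ornedal and S\"onnerborn \cite{HS}, who also discussed the periods of maximally entangled qubits. A version for isospectral mixed states was obtained in ref. \cite{Son}, and shown to be tight when the rank is at most half the dimension. These results do not settle the situation of ref. \cite{OK}, where the evolutions are local and there are no empty levels. Moreover, away from maximal entanglement every homotopy class contains loops with $\phi_g=0$, so eq. (\ref{iso}) gives no bound for a class.

In this work, we obtain a quantitative version of the results in ref. \cite{OK}. For evolutions operated on one qudit, we find the exact minimum length for every spectrum, class and geometric phase, together with an evolution that attains it. The same formula holds for all local evolutions if the two local uncertainties are added. For the length $L$ with both qudits operated, we find the shortest noncontractible loops, and determine the minimum in every other class within a factor $3/4$, uniformly in the dimension and the spectrum.

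In section 2, we classify the invariant subspaces and put cyclic evolutions in a convenient form. Section 3 contains the exact solution for one operated qudit and its consequences for fractional phases. In section 4, we treat general local evolutions and specialize to qubits. Our conclusions are given in section 5.

\section{Topology and length in invariant subspaces}

A two-qudit state will be represented by its $d\times d$ matrix of coefficients $\alpha$, with $\langle\beta,\alpha\rangle=Tr(\beta^\dagger\alpha)$ and $\|\alpha\|=1$. In the Schmidt basis, the initial state is $\Sigma={\rm diag}(\sigma_1,\dots,\sigma_d)$, where $\sigma_1\geq\dots\geq\sigma_d\geq0$. The Schmidt weights $\lambda_i=\sigma_i^2$ add up to one. A local evolution is given by
\begin{equation}
\alpha(t)=U_1(t)\,\Sigma\,U_2^T(t)\;,\qquad U_k(t)\in U(d)\;,\qquad U_k(0)=I\;.
\label{loc}
\end{equation}
The rays that can be reached in this way form the invariant projective subspace $\pi(\Sigma)$.

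\subsection{States of arbitrary rank}

Let $r$ be the rank of $\Sigma$, and $m_1,\dots,m_k$ the multiplicities of its distinct nonzero entries. As shown in ref. \cite{SZK}, $\pi(\Sigma)=G/G_0$, where $G=U(d)\times U(d)$ and $G_0$ is formed by the pairs
\begin{equation}
U_1=g_1\oplus\dots\oplus g_k\oplus g_0\;,\qquad
U_2=e^{i\theta}(g_1^\ast\oplus\dots\oplus g_k^\ast)\oplus g_0'\;,
\end{equation}
with $g_a\in U(m_a)$ and $g_0,g_0'\in U(d-r)$. That is,
\begin{equation}
G_0\simeq U(1)\times U(m_1)\times\dots\times U(m_k)\times U(d-r)\times U(d-r)\;.
\end{equation}
Since $G_0$ is connected, the fundamental group is the quotient of $\Pi_1(G)=\mathbb{Z}^2$ by the windings of $(\det U_1,\det U_2)$ along loops in $G_0$. These are generated by $(0,r)$ and $(1,-1)$, together with $(1,0)$ and $(0,1)$ when $r<d$. Thus, $\pi(\Sigma)$ is simply connected for $r<d$. For $r=d$ we recover the group $Z(d)$ of ref. \cite{OK}, the class of a loop being the winding number of $\det\alpha$ modulo $d$.

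The same description answers the question about the possible topologies. \emph{For a given $d$, two invariant subspaces are homotopy equivalent if and only if their multiplicities $m_1,\dots,m_k$ agree up to ordering, in which case they are diffeomorphic.}

Indeed, reordering the multiplicities conjugates $G_0$ by permutation matrices. For the converse, recall that the rational homotopy of $U(m)$ has one generator in each of the degrees $1,3,\dots,2m-1$, and no others. The exact sequence of $G_0\to G\to\pi(\Sigma)$ then gives
\begin{equation}
{\rm rank}\,\Pi_{2j-1}(\pi(\Sigma))-{\rm rank}\,\Pi_{2j}(\pi(\Sigma))=2-N_j\;,\qquad 1\leq j\leq d\;,
\end{equation}
where $N_j$ counts the unitary factors of $G_0$ with size at least $j$. Hence the homotopy type fixes the list of sizes. Their sum, $2d-r+1$, fixes $r$, and removing the sizes $1,d-r,d-r$ leaves the $m_a$.

\subsection{Cyclic evolutions and Fourier modes}

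For a piecewise smooth evolution with Hamiltonian $H(t)$ and $\hbar=1$, the length \cite{AA} and the geometric phase \cite{MS} are
\begin{eqnarray}
L&=&\int_0^\tau dt\,\sqrt{\|\dot\alpha\|^2-|\langle\alpha,\dot\alpha\rangle|^2}=\int_0^\tau dt\,\Delta H\;,\\
\phi_g&=&\arg\langle\alpha(0),\alpha(\tau)\rangle+i\int_0^\tau dt\,\langle\alpha,\dot\alpha\rangle\;.
\end{eqnarray}
In particular, a minimum length $\ell$ means a minimum time $\ell/\Delta H$ at a given average uncertainty.

Both quantities only depend on the path of rays. We can therefore run a cyclic path with constant speed over $0\leq t\leq2\pi$. The resulting curve is Lipschitz and, if it lies in $G/G_0$, it has a Lipschitz lift $(U_1,U_2)$. This regularity suffices for all that follows. Next, we take any real $x$ with
\begin{equation}
\phi_g=2\pi x\pmod{2\pi}\;,
\end{equation}
and fix the phase of $\alpha(t)$ by requiring $i\langle\alpha,\dot\alpha\rangle=x$. This makes $\alpha(t)$ periodic. Denoting time averages by a bar, we get
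\begin{equation}
L^2=4\pi^2(E-x^2)\;,\qquad E=\overline{\|\dot\alpha\|^2}\;.
\label{LE}
\end{equation}
If $\alpha(t)$ is always invertible, we also have the integer
\begin{equation}
z=\overline{i\,Tr(\alpha^{-1}\dot\alpha)}\;,
\end{equation}
whose residue modulo $d$ is the homotopy class. Replacing $x$ by $x+1$ multiplies $\alpha(t)$ by $e^{-it}$. A cyclic evolution is thus labelled by a pair $(z,x)$, with the identification $(z,x)\sim(z+d,x+1)$. Time reversal changes the sign of both entries.

Now, let $v(t)=\sum_n v_ne^{-int}$ be a periodic Lipschitz curve of vectors or matrices. For any integer $k$, the sum $\sum_n(n-k)(n-k-1)\|v_n\|^2$ is nonnegative. Taking $k=0$ and $k=-1$, we obtain Wirtinger's inequality in the form
\begin{equation}
\overline{\|\dot v\|^2}\geq\left|\,\overline{i\langle v,\dot v\rangle}\,\right|\;.
\label{wirt}
\end{equation}
Equality requires that only the modes $0,1$, or only the modes $0,-1$, be present. If $\|v\|=1$ and $\mu=\overline{i\langle v,\dot v\rangle}$, the choice $k=\lfloor\mu\rfloor$ gives
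\begin{equation}
\overline{\|\dot v\|^2}\geq q(\mu)\;,\qquad q(\mu)=\mu^2+\{\mu\}(1-\{\mu\})\;,
\label{qineq}
\end{equation}
where $\{\mu\}$ is the fractional part. The function $q$ is convex, equals $\mu^2$ at the integers, and is affine between them. For $v=\alpha$, eq. (\ref{qineq}) is the known bound (\ref{iso}).

\section{Optimal evolutions of one qudit}

In this section we consider $U_2\equiv I$, except in subsection \ref{resources}. The rank is $d$ unless otherwise stated. Our first main result is the following.

\emph{The minimum length of a cyclic evolution with labels $(z,x)$, operated on one qudit, is}
\begin{equation}
\ell(z,x)=2\pi\sqrt{M(z,x)-x^2}\;,
\label{main}
\end{equation}
\begin{equation}
M(z,x)=\min\Big\{\sum_i\lambda_i\,q(\mu_i)\;:\;\mu\in\mathbb{R}^d,\;\sum_i\mu_i=z,\;\sum_i\lambda_i\mu_i=x\Big\}\;.
\label{LP}
\end{equation}
\emph{Every pair $(z,x)$ occurs, except for maximally entangled states, where $x=z/d$.}

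\subsection{Weights and monopole-like contributions}

In the form of section 2, the unitary $U=\alpha\Sigma^{-1}$ is periodic. Let $u_i(t)$ be its columns, and $\mu_i=\overline{i\langle u_i,\dot u_i\rangle}$. Then,
\begin{equation}
z=\sum_i\mu_i\;,\qquad x=\sum_i\lambda_i\mu_i\;,\qquad E=\sum_i\lambda_i\,\overline{\|\dot u_i\|^2}\;.
\end{equation}
Applying eq. (\ref{qineq}) to each column gives $E\geq M(z,x)$, that is, $L\geq\ell(z,x)$. A level by level estimate of this kind is also used for mixed states in ref. \cite{Son}. Here, we have to attain it with $d$ mutually orthogonal columns and no auxiliary levels.

The constraints in eq. (\ref{LP}) can be solved in the cases stated, and the minimum exists because $q(\mu)\geq\mu^2$. Consider a cube $\prod_i[n_i,n_i+1]$, with integer $n_i$, that contains a minimizer. On this cube the function to be minimized is affine, so the minimum is also reached at a vertex of the polytope cut out by the two constraints. At a vertex, at most two coordinates are not integers. Since $\sum_i\mu_i$ is an integer, either there are none, or there are exactly two,
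\begin{equation}
\{\mu_j\}=s\;,\qquad\{\mu_k\}=1-s\;,\qquad0<s<1\;.
\end{equation}
For this minimizer, we define $n_i=\lfloor\mu_i\rfloor$ and
\begin{equation}
U(t)=e^{-itP}e^{-itD}\;,\qquad D={\rm diag}(n_1,\dots,n_d)\;,
\label{opt}
\end{equation}
where $P$ projects on $\sqrt{s}\,e_j+\sqrt{1-s}\,e_k$, the $e_i$ being the standard basis vectors. If all the $\mu_i$ are integers, we set $P=0$. Products of two exponentials are familiar extremals in isoholonomic problems \cite{TNH}.

The evolution (\ref{opt}) is periodic, and $iU^\dagger\dot U=D+e^{itD}Pe^{-itD}$. As $P^2=P$ and $P_{ii}=\{\mu_i\}$, at all times we have
\begin{equation}
i\langle u_i,\dot u_i\rangle=n_i+P_{ii}=\mu_i\;,\qquad
\|\dot u_i\|^2=n_i^2+(2n_i+1)P_{ii}=q(\mu_i)\;.
\end{equation}
It therefore has constant speed, labels $(z,x)$ and $E=M(z,x)$, which completes the proof of eq. (\ref{main}).

The two factors have a direct meaning in the language of ref. \cite{OK}. The fundamental magnetic weights satisfy $\vec\beta_i\cdot\vec T=e_ie_i^\dagger-I/d$. Then, up to a phase, $e^{-itD}$ is the Cartan evolution along the weight $-\sum_in_i\vec\beta_i$. The factor $e^{-itP}$ is a precession in the levels $j,k$, along a circle that bounds a solid angle $\Omega=4\pi s$. When it is present,
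\begin{equation}
\phi_g=2\pi\Big(\lambda_k+\sum_i\lambda_in_i\Big)+(\lambda_j-\lambda_k)\,\frac{\Omega}{2}\;.
\end{equation}
Although a general loop involves the whole coset $SU(d)/U(1)^{d-1}$, a single root is always enough to reach the optimum.

\subsection{Fractional phases and phase bands}
\label{bands}

Let us now minimize over the geometric phase, keeping the class fixed. For $\mu\in\mathbb{R}^d$, we write
\begin{equation}
{\rm Var}(\mu)=\sum_i\lambda_i\mu_i^2-\Big(\sum_i\lambda_i\mu_i\Big)^2\;.
\end{equation}
\emph{The minimum length in the class $z$ is attained by a Cartan evolution, and equals}
\begin{equation}
\ell_z=2\pi\sqrt{V_z}\;,\qquad
V_z=\min\Big\{{\rm Var}(n)\;:\;n\in\mathbb{Z}^d,\;\sum_in_i=z\Big\}\;.
\label{class}
\end{equation}
To see this, note that the minimizer used above is a convex combination of at most two integer vectors with sum $z$, lying in the same cube. On that cube, $\sum_i\lambda_iq(\mu_i)-(\sum_i\lambda_i\mu_i)^2$ is concave, and it equals ${\rm Var}$ at the integer points. Hence $M-x^2\geq V_z$, with equality for $e^{-itD}$ built from a minimizing $n$.

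The number $V_z$ only depends on $z$ modulo $d$, and $V_{-z}=V_z$. Choosing all $n_i\in\{0,1\}$ shows that
\begin{equation}
V_z\leq1/4\;.
\label{quarter}
\end{equation}

We can also decide when the restriction to one qudit has no cost. For $0<x<1$, the bound (\ref{iso}) is reached if and only if $M(z,x)=x$. Since $q(\mu)\geq\mu$, with equality precisely on $[0,1]$, this happens if and only if the constraints can be solved with all $\mu_i\in[0,1]$. This amounts to $1\leq z\leq d-1$ and
\begin{equation}
\lambda_{d-z+1}+\dots+\lambda_d\;\leq\;\frac{\phi_g}{2\pi}\;\leq\;\lambda_1+\dots+\lambda_z\;.
\label{band}
\end{equation}
Thus, each fractional phase $2\pi z/d$ is contained in a band of phases that can be generated at the unrestricted speed limit. The bands shrink to the fractional values at maximal entanglement. For every rank-$d$ state, the interval $0<\phi_g<2\pi\lambda_d$ lies outside all of them.

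For $r<d$, there are no such gaps. Given $x\in[0,1]$, choose $\mu_1,\dots,\mu_r\in[0,1]$ with $\sum_{i\leq r}\lambda_i\mu_i=x$ and at most one noninteger entry $\mu_j=s$. Use eq. (\ref{opt}), with $n_i=0$ for $i>r$ and the empty level $k=d$ as the partner of $j$. This gives $E=x$, so eq. (\ref{iso}) is attained for every phase.

\subsection{Local energy resources}
\label{resources}

If each qudit is driven by its own Hamiltonian, a natural cost is
\begin{equation}
{\cal L}=\int_0^\tau dt\,(\Delta H_1+\Delta H_2)\;.
\end{equation}
\emph{The minimum of ${\cal L}$ over all cyclic local evolutions with labels $(z,x)$ is again $\ell(z,x)$.}

As ${\cal L}=L$ when only one qudit is operated, it suffices to transfer a general evolution to the first qudit. Let us introduce the hermitian matrices
\begin{equation}
A=iU_1^\dagger\dot U_1\;,\qquad B=(iU_2^\dagger\dot U_2)^T\;,\qquad
i\dot\alpha=U_1(A\Sigma+\Sigma B)U_2^T\;.
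\label{AB}
\end{equation}
Then $\Delta H_1$ and $\Delta H_2$ are the standard deviations of $A$ and $B$ in the density matrix $\Sigma^2$. Including a phase in $U_1$, we may assume $\alpha(\tau)=\Sigma$. The labels are then given by
\begin{equation}
2\pi z=\int_0^\tau dt\,Tr(A+B)\;,\qquad2\pi x=\int_0^\tau dt\,Tr[\Sigma^2(A+B)]\;.
\label{labels}
\end{equation}
Moreover, $U_1(\tau)$ commutes with $\Sigma^2$, and hence with $\Sigma$, so that $U_1(\tau)U_2^T(\tau)=I$.

Now operate the first qudit along $U_1(t)$, and continue along $U_1(\tau)Y(t)$, where
\begin{equation}
Y(t)=U_2^T(\tau)\,U_2^\ast(\tau-t)\;,\qquad iY^\dagger\dot Y=B(\tau-t)\;.
\end{equation}
Since $Y(0)=I$ and $Y(\tau)=U_2^T(\tau)$, this is a closed loop. It has the same integrals (\ref{labels}), and its length is ${\cal L}$. Therefore, ${\cal L}\geq\ell(z,x)$.

\section{Optimal evolutions of the qudit pair}

We now return to the length $L$, allowing both qudits to be operated. The fluctuations of $H_1$ and $H_2$ can partially cancel in an entangled state, so $L$ can be smaller than ${\cal L}$, and a different argument is needed. The rank is $d$ throughout.

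To bound the length in a homotopy class, we will choose $|x|\leq1/2$ and use the implication
\begin{equation}
E\geq p\;,\quad0\leq p\leq1/2\qquad\Longrightarrow\qquad L\geq2\pi\sqrt{p(1-p)}\;.
\label{plemma}
\end{equation}
For $|x|\leq p$, it follows at once from eq. (\ref{LE}). For $|x|>p$, eq. (\ref{wirt}) gives $E-x^2\geq|x|(1-|x|)>p(1-p)$. Note that equality requires $E=|x|=p$.

\subsection{The shortest noncontractible loop}

Let $|z|_d$ be the distance from $z$ to the nearest multiple of $d$. \emph{Any cyclic evolution in the class $z$, local or not, along which all the Schmidt weights stay at least $\lambda>0$, satisfies}
\begin{equation}
L\geq2\pi\sqrt{p(1-p)}\;,\qquad p=|z|_d\,\lambda\;.
\label{robust}
\end{equation}

To show this, we use the polar decomposition $\alpha=WQ$, with $W$ unitary and $Q$ positive definite. Setting $X=W^\dagger\dot W$, we have
\begin{equation}
W^\dagger\dot\alpha=\frac12(XQ+QX)+\Big(\frac12[X,Q]+\dot Q\Big)\;.
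\label{polar}
\end{equation}
The first term is antihermitian and the second is hermitian, so their squared norms add. In an eigenbasis of $Q$, the entries of the first term are $(\sigma_i+\sigma_j)X_{ij}/2$, with the instantaneous singular values. Hence $\|\dot\alpha\|^2\geq\lambda\|\dot W\|^2$, which is the infinitesimal form of a known bound for the polar factor \cite{Li}.

In addition, $\det W$ and $\det\alpha$ have the same winding, so $\overline{i\langle W,\dot W\rangle}=z$. Applying eq. (\ref{wirt}) to $W$, we get
\begin{equation}
E\geq\lambda\,\overline{\|\dot W\|^2}\geq\lambda|z|\;.
\label{Ez}
\end{equation}
As $|z|\geq|z|_d$, $|z|_d\leq d/2$ and $\lambda\leq1/d$, eq. (\ref{robust}) follows from eq. (\ref{plemma}).

For local evolutions we can take $\lambda=\lambda_d$, which leads to our second main result. \emph{The shortest noncontractible loops in $\pi(\Sigma)$ have length}
\begin{equation}
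L_{\rm min}=2\pi\sqrt{\lambda_d(1-\lambda_d)}\;.
\label{systole}
\end{equation}
\emph{Those starting at $\Sigma$ are precisely the paths $e^{\mp itP}\Sigma$, where $P$ projects on a Schmidt vector of smallest weight.}

These paths have $z=\pm1$ and attain the bound. Conversely, equality requires $E=\lambda_d$, so $|z|=1$ and both steps in eq. (\ref{Ez}) are equalities. The first one forces $X$ to be supported on the lowest eigenspace of $Q$, and the hermitian term in eq. (\ref{polar}) to vanish. Then $[X,Q]=0$ and $Q\equiv\Sigma$. The second one, together with $W(0)=I$, gives $W=I-P+e^{\mp it}P$ for some matrix $P$. Unitarity implies $P=P^\dagger P$, so $P$ is a projector. Its rank is $|z|=1$, and $X=\mp iP$ places it in the lowest eigenspace.

Thus, the fundamental and antifundamental evolutions of ref. \cite{OK}, applied to the least occupied level, are the only shortest ones. For $d=2,3$, this settles every nontrivial class.

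\subsection{General homotopy classes}

Our third main result compares arbitrary local evolutions with the Cartan optimum (\ref{class}). \emph{For every $d$, every rank-$d$ state and every cyclic local evolution in the class $z$,}
\begin{equation}
L\geq\frac34\,\ell_z\;.
\label{threequarters}
\end{equation}
The minimum in the class then lies between $\frac34\ell_z$ and $\ell_z$.

The proof compares $\alpha(t)$ with a loop that has the same Schmidt vectors and different singular values. Let $f$ be a nonnegative function with $f(0)=0$ and $|f(a)-f(b)|\leq|a-b|$, and put
\begin{equation}
\alpha_f=U_1\,{\rm diag}(f_1,\dots,f_d)\,U_2^T\;,\qquad f_i=f(\sigma_i)\;.
\end{equation}
This curve is periodic, because $\alpha_f=\alpha\,g(\alpha^\dagger\alpha)$ with $g(\sigma^2)=f(\sigma)/\sigma$. In terms of the matrices (\ref{AB}), define $h_i=A_{ii}+B_{ii}$ and $\mu_i=\overline{h_i}$. Then,
\begin{equation}
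z=\sum_i\mu_i\;,\qquad x=\sum_i\lambda_i\mu_i\;,\qquad
\overline{i\langle\alpha_f,\dot\alpha_f\rangle}=\sum_if_i^2\mu_i\;.
\end{equation}
Grouping the entries $ij$ and $ji$, we also obtain
\begin{eqnarray}
\|\dot\alpha_f\|^2&=&\sum_if_i^2h_i^2+\frac12\sum_{i<j}(f_i+f_j)^2\,|A_{ij}+B_{ij}|^2\nonumber\\
&&+\,\frac12\sum_{i<j}(f_i-f_j)^2\,|A_{ij}-B_{ij}|^2\;.
\end{eqnarray}
The same formula with $f_i=\sigma_i$ gives $\|\dot\alpha\|^2$. Each off-diagonal coefficient for $\alpha_f$ is at most the corresponding one for $\alpha$, as in the Lipschitz estimates for functions of singular values \cite{ACP}. Keeping the diagonal difference,
\begin{equation}
\|\dot\alpha\|^2\geq\|\dot\alpha_f\|^2+\sum_i(\lambda_i-f_i^2)\,h_i^2\;.
\end{equation}
We now average, apply eq. (\ref{wirt}) to $\alpha_f$, and use $\overline{h_i^2}\geq\mu_i^2$. The result is
\begin{equation}
E\geq\sum_i\left[(\lambda_i-f_i^2)\,\mu_i^2+f_i^2\,\mu_i\right]\;.
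\label{key}
\end{equation}

It remains to choose $f$. We take $|x|\leq1/2$ and, reversing time if necessary, $z\geq1$, the case $z=0$ being trivial. Let $n\in\mathbb{Z}^d$ minimize $\sum_i\lambda_in_i^2$ subject to $\sum_in_i=z$, and call the minimum $E_0$. Clearly, $E_0\geq V_z$. Moving one unit between two entries cannot lower the sum, so
\begin{equation}
\lambda_j(2n_j-1)\leq\lambda_i(2n_i+1)\qquad\mbox{for all }i,j\;.
\end{equation}
Put $\nu=\min_i\lambda_i(2n_i+1)$, which is positive because some $n_j\geq1$. Then each $n_i$ minimizes $\lambda_im^2-\nu m$ over the integers $m$, and
\begin{equation}
E_0=\nu z+\sum_i\min_{m\in\mathbb{Z}}\,(\lambda_im^2-\nu m)\;.
\label{dual}
\end{equation}
With $c=25/36$, we choose
\begin{equation}
f(\sigma)=\sqrt{c\nu}\;F\Big(\frac{\sigma}{\sqrt{c\nu}}\Big)\;,\qquad
F(y)=\min\Big\{1,\max\Big\{0,\,y-\frac15\Big\}\Big\}\;.
\end{equation}
The property we need is that, for all $y>0$ and real $\mu$, with $F=F(y)$,
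\begin{equation}
(y^2-F^2)\,\mu^2-(1-F^2)\,\mu\;\geq\;\min_{m\in\mathbb{Z}}\,(c\,y^2m^2-m)\;.
\label{scalar}
\end{equation}

For $y\geq6/5$, the left side is nonnegative and the right side is not positive. For $y<6/5$, put $w=5y/6$. The left side is at least $-(1-F^2)^2/[4(y^2-F^2)]$. Taking $m$ nearest to $1/(2w^2)$, the right side is at most $-(1-w^4)/(4w^2)$. It is then enough to check that
\begin{equation}
(1-w^4)(y^2-F^2)-w^2(1-F^2)^2\geq0\;.
\label{check}
\end{equation}
If $y\leq1/5$, this reads $1-w^4\geq c$, which holds because $w\leq1/6$. Otherwise, we have $0<F<1$, $w=(1+5F)/6$ and $y^2-F^2=(1+10F)/25$. The expression in eq. (\ref{check}) becomes
\begin{equation}
\frac{1-F}{6480}\left(79+865F-3345F^2-145F^3+7550F^4+4500F^5\right)\;.
\end{equation}
The inequality of arithmetic and geometric means, together with $432.5^2\times7550>1115^3$, gives
\begin{equation}
865F+7550F^4\geq3\,(432.5^2\times7550)^{1/3}F^2\geq3345F^2\;.
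\end{equation}
In addition, $145F^3$ is smaller than $79$ for $F\leq1/2$, and smaller than $4500F^5$ for $F\geq1/2$. This proves eq. (\ref{scalar}).

We now set $y=\sigma_i/\sqrt{c\nu}$ and $\mu=\mu_i$ in eq. (\ref{scalar}), multiply by $c\nu$, and sum over $i$. Using eqs. (\ref{key}) and (\ref{dual}), we arrive at
\begin{equation}
E-c\nu z\geq c\,(E_0-\nu z)\;,\qquad\mbox{that is,}\qquad E\geq cE_0\geq cV_z\;.
\end{equation}
Finally, eqs. (\ref{quarter}) and (\ref{plemma}), with $p=cV_z$, lead to
\begin{equation}
\frac{L^2}{4\pi^2}\geq c\Big(1-\frac c4\Big)V_z=\frac{2975}{5184}\,V_z\geq\frac{9}{16}\,V_z\;,
\end{equation}
which is eq. (\ref{threequarters}).

\subsection{The advantage of operating both qudits}

The factor $3/4$ cannot be replaced by $1$. For $d\geq4$, consider $\lambda_d=\epsilon^2$ and $\lambda_{d-1}=3\epsilon^2$, with the other weights equal and $\epsilon$ small. A vector $n$ that is not constant on the first $d-2$ levels has ${\rm Var}(n)$ bounded away from zero as $\epsilon\to0$. Otherwise, we can shift these entries to zero, and the class $z=2$ requires $|n_{d-1}+n_d|\geq2$. This implies $3n_{d-1}^2+n_d^2\geq4$. By the Cauchy-Schwarz inequality, $(\sum_i\lambda_in_i)^2\leq4\epsilon^2\sum_i\lambda_in_i^2$. Therefore,
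\begin{equation}
V_2=4\epsilon^2(1-4\epsilon^2)\;,
\end{equation}
attained at $n_{d-1}=n_d=1$.

On the other hand, keep the first $d-2$ levels fixed, and let the remaining block be
\begin{equation}
\epsilon\left(\begin{array}{cc}a\,e^{-2it}&b\,e^{-it}\\-b\,e^{-it}&3a\end{array}\right)\;,\qquad
a=\frac{\sqrt3-1}{2}\;,\qquad b^2=\sqrt3-3a^2\;.
\end{equation}
This is generated by ${\rm diag}(e^{-it},1)$ acting on both sides. Its squared norm is $4\epsilon^2$ and its determinant is $\sqrt3\,\epsilon^2e^{-2it}$. It thus has the required singular values and $z=2$, and a fixed local unitary moves its initial point to $\Sigma$. Since $E=(4a^2+2b^2)\epsilon^2=(3\sqrt3-2)\epsilon^2$,
\begin{equation}
\frac{L}{\ell_2}\leq\frac{\sqrt{3\sqrt3-2}}{2\sqrt{1-4\epsilon^2}}\;.
\end{equation}
Letting $\epsilon\to0$, we see that the best universal constant in eq. (\ref{threequarters}) lies between $0.75$ and $0.894$.

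When the geometric phase is also prescribed, the advantage is bounded additively. \emph{For a state that is not maximally entangled, every local evolution with labels $(z,x)$ satisfies}
\begin{equation}
L^2\geq\frac{4\pi^2}{\eta}\Big(x-\frac zd\Big)^2\geq\ell^2(z,x)-\pi^2\;,\qquad
\eta=\frac1{d^2}\sum_i\frac1{\lambda_i}-1\;.
\label{additive}
\end{equation}
Indeed, eq. (\ref{key}) with $f=0$ gives $L^2\geq4\pi^2\,{\rm Var}(\mu)$. The first inequality follows by applying Cauchy-Schwarz, with weights $\lambda_i$, to
\begin{equation}
x-\frac zd=\sum_i\lambda_i\Big(1-\frac1{d\lambda_i}\Big)(\mu_i-x)\;.
\end{equation}
For the second, use in eq. (\ref{LP}) the admissible point
\begin{equation}
\mu_i=x+\frac1\eta\Big(x-\frac zd\Big)\Big(1-\frac1{d\lambda_i}\Big)\;,
\end{equation}
which has ${\rm Var}(\mu)=(x-z/d)^2/\eta$, together with $q(\mu)\leq\mu^2+1/4$.

In particular, the geometric phase of a loop of length $L$ differs from its fractional value by at most $L\sqrt\eta$. The coefficient $\sqrt\eta$ cannot be reduced, as the two bounds in eq. (\ref{additive}) show when $|x-z/d|\to\infty$.

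\subsection{Entangled qubits}

For $d=2$, the results can be written in terms of the concurrence ${\cal C}=2\sigma_1\sigma_2$. The shortest noncontractible loop has length $\pi{\cal C}$. For $0<{\cal C}<1$, the constraints in eq. (\ref{LP}) fix $\mu_{1,2}=z/2\pm\kappa$, so that
\begin{equation}
\ell(z,x)=2\pi\sqrt{{\cal C}^2\kappa^2+\{\mu_1\}(1-\{\mu_1\})}\;,\qquad
\kappa=\frac{x-z/2}{\sqrt{1-{\cal C}^2}}\;.
\end{equation}

We can also extend the band (\ref{band}) to both qubits. \emph{For $0<x<1$, some local evolution attains the unrestricted bound (\ref{iso}) if and only if}
\begin{equation}
x\in(0,1-{\cal C}]\;\cup\;[\lambda_2,\lambda_1]\;\cup\;[{\cal C},1)\;.
\label{qubitbands}
\end{equation}

Equality in eq. (\ref{iso}) means $E=x$, that is, $\alpha=\alpha_0+e^{-it}\alpha_1$ with $x=\|\alpha_1\|^2$. The determinant is then a polynomial in $e^{-it}$ of constant modulus ${\cal C}/2$, so it is a monomial of degree $z=0,1$ or $2$. For $z=2$, we get $x\geq2|\det\alpha_1|={\cal C}$. For $z=1$, eq. (\ref{Ez}) gives $x\geq\lambda_2$. The reversed loop $\alpha_1+e^{-it}\alpha_0$ has labels $(2-z,1-x)$. It gives $x\leq1-{\cal C}$ for $z=0$, and $x\leq\lambda_1$ for $z=1$.

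Conversely, the middle interval was obtained in subsection \ref{bands}. The loops
\begin{equation}
\left(\begin{array}{cc}a&b\,e^{-it}\\0&\sigma_1\sigma_2/a\end{array}\right)\;,\qquad
b^2=1-a^2-\frac{\lambda_1\lambda_2}{a^2}\;,\qquad\sqrt{\sigma_1\sigma_2}\leq a\leq\sigma_1\;,
\end{equation}
have singular values $\sigma_1,\sigma_2$, and $x=b^2$ covers the first interval. Their reversals cover the last one.

The intervals leave no gap precisely when $1-{\cal C}\geq\lambda_2=(1-\sqrt{1-{\cal C}^2})/2$. Thus, local operations on two qubits can generate every geometric phase at the unrestricted speed limit if and only if ${\cal C}\leq4/5$.

\section{Conclusions}

The homotopy classes of two-qudit evolutions come with a definite cost. The topology of an invariant subspace is determined by the Schmidt multiplicities, and it is nontrivial at the level of loops only for rank $d$. The smallest Schmidt weight measures how this protection is lost: the shortest noncontractible loop has length $2\pi\sqrt{\lambda_d(1-\lambda_d)}$, which vanishes as the rank drops. The lower bound also holds for nonlocal evolutions, provided no Schmidt weight falls below $\lambda_d$.

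For one operated qudit, and for the sum of the local uncertainties, we solved the isoholonomic problem for every class and every geometric phase. The weights and monopole-like terms of ref. \cite{OK} turn out to describe the optimal evolutions, with at most one root being needed. Away from maximal entanglement, the fractional phases broaden into bands where the unrestricted speed limit is reached.

When both qudits are operated and the cost is the Fubini-Study length, Cartan evolutions remain optimal in the classes $z=\pm1$. They can fail to be so in higher classes, although by no more than a quarter of their length. For this cost, we have not obtained the exact minimum for a general class or a general prescribed phase, nor the best constant in eq. (\ref{threequarters}). These problems, as well as their extension to several qudits, are natural subjects for further work.

\end{document}
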